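\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\kl}{\underline k}
\newcommand{\ku}{\overline k}

\title{\textbf{Level sets for Fisher-KPP equations in almost periodic media: arbitrary initial data and lower-order corrections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
We locate the level sets of solutions to the Fisher-KPP equation in an almost periodic medium. In any dimension and for arbitrary initial data, the invaded region is given by a Hopf--Lax formula, up to an error $o(t)$ which cannot be improved. On the line, for data with any decay rate $p\ge0$, we find a necessary and sufficient condition for the level sets to follow those of the linearized equation with a bounded time lag. The condition involves only $p$ and the generalized principal eigenvalue. In periodic media it holds at every rate below the critical one and yields explicit lower-order corrections. In almost periodic media it can fail at every rate.

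\section{Introduction and main results}

We are concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\nabla\cdot(a(x)\nabla u)+b(x)\cdot\nabla u+f(x,u),&t>0,\ x\in\RR^N,\\
u(0,x)=u_0(x)\in[0,1],&x\in\RR^N,
\end{cases}
\end{equation}
where $u_0$ is measurable. Our standing hypotheses are the following.\\
(\textbf{A1}) The symmetric, uniformly elliptic matrix $a$ is in $C^{1,\alpha}_b$, and $b$ and $c:=\partial_sf(\cdot,0)$ are in $C^\alpha_b$. All three are almost periodic, and $\inf c>0$.\\
(\textbf{F1}) $f$ is continuous, and Lipschitz in $s$ uniformly in $x$. It vanishes at $s=0$ and $s=1$, and $0<\inf_yf(y,s)\le f(x,s)\le c(x)s$ for $s\in(0,1)$. Moreover, $f(x,s)/s\to c(x)$ uniformly as $s\to0$.\\
The uniform positivity of $f$ is what drives $u$ to $1$ far from the origin.

Let $\Lc=\nabla\cdot(a\nabla)+b\cdot\nabla+c$, $S_t=e^{t\Lc}$ and $v(t,\cdot)=S_tu_0$, so that $u\le\min\{1,v\}$. We write $g_1\asymp g_2$ when $g_1/g_2$ lies between two positive constants. It is known (\cite{LS}, \cite{BN12}, \cite[Chapter 7]{BN22}) that for each $k\in\RR^N$ there is a number $\lambda(k)$, the generalized principal eigenvalue, such that for every $\ep>0$ some $\chi\in C^2(\RR^N)$ satisfies
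\begin{equation}\label{eq:corr}
\chi\asymp e^{k\cdot x},\qquad|\Lc\chi-\lambda(k)\chi|\le\ep\chi .
\end{equation}
The function $\lambda$ is convex and grows quadratically. Its Legendre transform is denoted by $\lambda^*$. Some results require two more hypotheses.\\
(\textbf{A2}) $N=1$ and $\lambda_{\min}:=\min\lambda>0$.\\
(\textbf{F2}) $f(x,s)\ge c(x)s-Cs^{1+\beta}$ on $\RR^N\times[0,1]$ for some $C,\beta>0$.\\
Under (A2), let $p_\pm$ be the smallest minimizer of $\lambda(\mp p)/p$ over $p>0$, and set
\[
\Gamma=(-p_+,p_-),\qquad \omega^+(p)=\frac{\lambda(-\min\{p,p_+\})}{\min\{p,p_+\}}\in(0,+\infty],\qquad E^+_\theta(t)=\{x>0\mid u(t,x)=\theta\}.
\]

Liang, Xu and Zhou \cite{LXZ} assume (A2), (F2) and $u_0=e^{-h}$, with $h$ increasing to $+\infty$, $h'\to p$ and $h''\to0$. They also treat data trapped between such profiles. They prove that the rightward speed is $\omega^+(p)$, and that $h(x)=\lambda(0)t+o(t)$ on $E_\theta^+(t)$ if $p=0$. They ask whether there are lower-order corrections, and how to find them.

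Finer results have been obtained in special media. For $p=0$, after the work of Hamel and Roques \cite{HR}, Henderson \cite{He} obtained $h(x)=\lambda(0)t+O(1)$, and even the constant term, when $a=1$, $b=0$, $f$ is periodic and $hh'\to0$. This covers $h=x^\alpha$ for $\alpha<1/2$. Logarithmic corrections for exponential or steeper tails are known in homogeneous media \cite{Br,AGX,Zh}, and for localized data in periodic media \cite{HNRR}. In almost periodic media, Liang, Xu, Zhou and Zhou \cite{LXZZ} showed that the width of the transition zone is unbounded when $p$ is below the Lyapunov exponent at the top of the spectrum. In general, therefore, no single function of $t$ locates the level sets up to $O(1)$.

Our first result makes no assumption on the initial datum or the dimension, and uses neither (A2) nor (F2). Fix $r>0$, let $m(y)$ be the mean of $u_0$ over the ball $B(y,r)$, and put
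\[
\Phi(t,x)=\sup_{y\in\RR^N}\Big\{\ln m(y)-t\lambda^*\Big(\frac{y-x}t\Big)\Big\}.
\]

\begin{theorem}\label{th:1}
Assume (A1) and (F1). For each $\ep\in(0,1)$ there is $T_\ep$, independent of $u_0$, such that for all $t\ge T_\ep$ and $x\in\RR^N$,
\[
\Phi(t,x)\ge\ep t\ \Longrightarrow\ u(t,x)\ge1-\ep,\qquad
\Phi(t,x)\le-\ep t\ \Longrightarrow\ u(t,x)\le\ep .
\]
\end{theorem}

The main theorem of \cite{LXZ} follows, with no regularity or monotonicity of $u_0$.

\begin{corollary}\label{cor}
Assume (A1), (A2) and (F1). Let $m\not\equiv0$ and $-\ln m(x)/x\to p\in[0,+\infty]$ as $x\to+\infty$. As $t\to\infty$:\\
(i) $u\to1$ uniformly on $[0,\omega t]$ if $\omega<\omega^+(p)$, and $u\to0$ uniformly on $[\omega t,\infty)$ if $\omega>\omega^+(p)$.\\
(ii) Suppose that $-\ln m\sim h$, where $h$ increases to $+\infty$ and $h'\to0$. Then (i) holds with $\omega t$ replaced by $h^{-1}(\omega t)$ and $\omega^+(p)$ by $\lambda(0)$.
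\end{corollary}

Formulas of this kind go back to Freidlin \cite{Fr} and to Evans and Souganidis \cite{ES}. Oscillating tails in homogeneous media are studied in \cite{HN}, and unbounded supports in periodic media in \cite{GHR}. Under a bound on the drift, Zlato\v s \cite{Zl} reduced general data to data supported in unit cubes.

We turn to the corrections. We say that $u_0$ has \emph{decay rate} $p\in[0,\infty)$ if $m\asymp e^{-h}$ near $+\infty$ for some $h\in C^1$ with $h\to+\infty$ and $h'\to p$. Let
\[
F=[\kl,\ku]=\{k\mid\lambda(k)=\lambda_{\min}\},\qquad J(k)=F\ \text{ if }k\in F,\qquad J(k)=\{k\}\ \text{ otherwise}.
\]
Thus $J(k)$ is the largest interval containing $k$ on which $\lambda$ is constant. The following dichotomy is our main result.

\begin{theorem}\label{th:2}
Assume (A1), (A2), (F1) and (F2), and let $u_0$ have decay rate $p$.\\
(i) If $J(-p)\subset\Gamma$, then $u\asymp\min\{1,v\}$ for $x\ge0$ and large $t$. Moreover, for each $\theta\in(0,1)$ there is $C_\theta$ such that
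\[
E^+_\theta(t)\subset\{x\mid\theta\le v(t,x)\le C_\theta\}\quad\text{for all large }t.
\]
(ii) If $J(-p)\not\subset\Gamma$, then for each $\theta\in(0,1)$,
\[
\limsup_{t\to\infty}\ \sup_{x\in E^+_\theta(t)}v(t,x)=+\infty .
\]
The same is true for every nonzero datum that vanishes near $+\infty$.
\end{theorem}

Near the front $v$ grows exponentially in time. So in case (i) the solution reaches each level a bounded time after $v$ does, and all unbounded corrections come from the linear equation. In case (ii) there is an unbounded nonlinear delay, as in Bramson's theorem.

If $F$ is a single point, the condition in (i) is just $p<p_+$. If $a=1$ and $b=0$, then $F=[-\gamma,\gamma]$, where $\gamma$ is the Lyapunov exponent mentioned above, and the condition reads $\max\{p,\gamma\}<p_+$. Adding a large constant to $c$ keeps $F$ fixed and makes $p_\pm$ large. Hence (i) also applies in media with fronts of unbounded width. A related condition is imposed in random media in \cite{CD,DS}, where the linear and nonlinear fronts issued from steep data are compared up to logarithmic errors.

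In periodic media the corrections can be computed.

\begin{theorem}\label{th:3}
In the setting of Theorem \ref{th:2}, let $a,b,c$ have a common period, and suppose that $p<p_+$, $h\in C^2$ and $xh''(x)\to0$. There is $\eta>0$ with the following property. For $\theta\in(0,1)$, large $t$ and $x\in E_\theta^+(t)$, the equation $y=x+t\lambda'(-h'(y))$ has exactly one solution $y\ge\eta t$, and
\begin{equation}\label{eq:per}
h(y)=t\big(\lambda(k)-k\lambda'(k)\big)+O(1),\qquad k=-h'(y).
\end{equation}
If $b=0$ and $p=0$, then, with $D=\lambda''(0)/2$,
\begin{equation}\label{eq:per0}
h(x)=\lambda(0)t+(D+o(1))\,t\,h'(x)^2+O(1).
\end{equation}
\end{theorem}

Without periodicity, the error $o(t)$ in Theorem \ref{th:1} and in \cite{LXZ} is optimal, and case (ii) can occur even for sub-exponential data.

\begin{theorem}\label{th:4}
Let $u_0$ and $h$ be as in Corollary \ref{cor}(ii), and let $0\le\rho(t)=o(t)$. There is a Lipschitz limit-periodic $c:\RR\to[1,5]$ such that, for $u_t=u_{xx}+c(x)u(1-u)$:\\
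(i) $\sup\{u(t_n,x)\mid x\ge h^{-1}(\lambda(0)t_n-\rho(t_n))\}\to0$ along some sequence $t_n\to\infty$;\\
(ii) $J(-p)\not\subset\Gamma$ for every $p\ge0$.
\end{theorem}

\textbf{Outline of this paper:} Section 2 contains uniform estimates for the heat kernel of $\Lc$. Theorem \ref{th:1} and Corollary \ref{cor} are proved in Section 3. Section 4 studies positive solutions of $\Lc\psi=\Lambda\psi$ on the line. In Section 5 we prove Theorems \ref{th:2}--\ref{th:4} and give examples.

\section{Large deviations for the linearized equation}

Let $K(t,x,y)$ be the kernel of $S_t$. Aronson's bounds \cite{Ar}, iterated in time, give
\begin{equation}\label{eq:gauss}
C^{-1}t^{-N/2}e^{-Ct-C|x-y|^2/t}\le K(t,x,y)\le Ct^{-N/2}e^{Ct-|x-y|^2/(Ct)}\qquad(t>0).
\end{equation}
By \eqref{eq:corr} and the comparison principle, for each $k$ and $\ep>0$,
\begin{equation}\label{eq:mom}
C^{-1}e^{(\lambda(k)-\ep)t}\le\int K(t,x,y)e^{k\cdot(y-x)}dy\le Ce^{(\lambda(k)+\ep)t}\qquad(t>0,\ x\in\RR^N).
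\end{equation}
Recall that $\lambda^*$ is finite, convex and superlinear, and that $\min\lambda^*=-\lambda(0)$. Also $\lambda(k)+\lambda^*(q)\ge k\cdot q$, with equality exactly when $q$ is in the subdifferential $\partial\lambda(k)$.

\begin{proposition}\label{pr:ld}
Write $q=(y-x)/t$.\\
(i) For all $M,\ep>0$, one has $|\ln K(t,x,y)+t\lambda^*(q)|\le\ep t$ for large $t$, uniformly for $x\in\RR^N$ and $|q|\le M$.\\
(ii) For all $k$ and $\eta>0$ there are $\delta,C>0$ such that, for $t\ge1$ and all $x$,
\[
\int_{\{\operatorname{dist}(q,\partial\lambda(k))\ge\eta\}}K(t,x,y)e^{k\cdot(y-x)+\delta|y-x|}dy\le Ce^{(\lambda(k)-\delta)t}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} The upper bound in (i), and (ii). By \eqref{eq:gauss}, $K(1,z,y)\le C_ke^{k\cdot(z-y)}$. The semigroup property and \eqref{eq:mom} then give $K(t,x,y)\le Ce^{(\lambda(k)-k\cdot q+\ep)t}$ for $t\ge2$. Finitely many $k$ suffice to approximate $\lambda^*$ on $\{|q|\le M\}$, so the upper bound follows.

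On the set in (ii), $\lambda^*(q)-k\cdot q+\lambda(k)\ge3\delta(1+|q|)$ for small $\delta$. To obtain (ii), use the upper bound for $|q|\le M$ and \eqref{eq:gauss} for $|q|>M$, with $M$ large.

\textbf{Step 2:} The lower bound. Call $q$ \emph{good} if, for all $\ep,\eta>0$,
\[
\int_{B(x+qt,\eta t)}K(t,x,z)\,dz\ge e^{-(\lambda^*(q)+\ep)t}\quad\text{for large $t$, uniformly in $x$.}
\]
If $\lambda$ is differentiable at $k$, then by (ii) the ball $B(x+t\nabla\lambda(k),\eta t)$ carries at least half of the integral in \eqref{eq:mom} for large $t$. As $\eta$ is arbitrary, $\nabla\lambda(k)$ is good. Limits of good points are good. Since $\lambda^*$ is affine on $\partial\lambda(k)$, the semigroup property shows that convex combinations of good points of $\partial\lambda(k)$ are good. Now $\partial\lambda(k)$ is the closed convex hull of the limits of $\nabla\lambda(k_n)$ with $k_n\to k$ \cite[Theorem 25.6]{Ro}, and each $q$ lies in some $\partial\lambda(k)$. Hence every $q$ is good.

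Cover $\{|q|\le M\}$ by finitely many balls $B(q_i,\eta)$ with $|q_i|\le M$. Let $(y-x)/t\in B(q_i,\eta)$ and $t'=(1-\eta)t$. For $z\in B(x+q_it',\eta t')$ we have $|z-y|\le(M+2)\eta t$, so \eqref{eq:gauss} gives $K(\eta t,z,y)\ge e^{-C_M\eta t}$ for large $t$. Therefore $K(t,x,y)\ge e^{-(\lambda^*(q_i)+\ep)t'-C_M\eta t}$. We conclude by taking $\eta$ small.
\end{proof}

\section{The invaded region for arbitrary initial data}

\begin{lemma}\label{lem:ode}
For $s,\theta\in(0,1)$ there are $T_0,R>0$ such that $u(t,\cdot)\ge s$ on $B(x,R)$ implies $u(t+T_0,x)>\theta$.
\end{lemma}

\begin{proof}
The function $\underline f=\inf_xf(x,\cdot)$ is positive on $(0,1)$ and Lipschitz, say with constant $\ell$. Let $\xi'=\underline f(\xi)$ with $\xi(0)=s$, and choose $T_0$ with $\xi(T_0)>\theta$. The difference $z=\xi-u(t+\cdot,\cdot)$ satisfies $z_t-(\Lc-c)z\le\ell|z|$. Hence $z(T_0,x)\le e^{\ell T_0}S_{T_0}\one_{B(x,R)^c}(x)$, which is small for large $R$ by \eqref{eq:gauss}.
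\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Choose $M$ so that $\int_{|z-x|>Mt}K(t,x,z)dz\le e^{-t}$ for $t\ge1$. By Fubini's theorem and Proposition \ref{pr:ld}(i), for large $t$,
\[
u(t,x)\le e^{-t}+\int_{|y-x|\le Mt+r}m(y)\sup_{z\in B(y,r)}K(t,x,z)\,dy\le e^{-t}+Ct^Ne^{\Phi(t,x)+\ep t/2}.
\]
This proves the second implication.

Now let $\Phi(t,x)\ge\ep t$, let $y$ attain the supremum, and put $q=(y-x)/t$ and $\nu=-\lambda^*(q)-\ep/2$. As $m\le1$, $q$ lies in a fixed bounded set, and
\begin{equation}\label{eq:nu}
\ep/2\le\nu\le\lambda(0),\qquad\ln m(y)+\nu t\ge\ep t/2 .
\end{equation}
By Proposition \ref{pr:ld}(i) there is $T=T(\ep)$ such that, for $\tau\in[T,2T]$ and $|q'-q|\le1/T$,
\begin{equation}\label{eq:block}
S_\tau\one_{B(z,1)}\ge e^{(\nu+\ep/4)\tau}\quad\text{on }B(z-\tau q',1),\text{ for all }z.
\end{equation}
Choose $s_1\in(0,1)$ with $f(\cdot,s)\ge(c-\ep/4)s$ for $s\le s_1$, and set $s_0=s_1e^{-2T\|c\|_\infty}$. Take $T_0,R$ from Lemma \ref{lem:ode} with $s=s_0$ and $\theta=1-\ep$.

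Let $x'\in B(x,R)$. For large $t$, write $t-T_0=n\tau$ with $n\in\mathbb N$ and $\tau\in[T,2T]$. Then $q'=(y-x')/(n\tau)$ satisfies $|q'-q|\le1/T$. Put $y_j=y-j\tau q'$ and $\kappa_j=\inf_{B(y_j,1)}u(j\tau,\cdot)$. Since $f\ge0$, \eqref{eq:gauss} gives $\kappa_1\ge c_Tm(y)$ with $c_T>0$.

The solution with datum $\min\{\kappa_j,s_0\}\one_{B(y_j,1)}$ stays below $s_1$ up to time $\tau$. By comparison and \eqref{eq:block}, $\kappa_{j+1}\ge e^{\nu\tau}\min\{\kappa_j,s_0\}$. Hence
\[
u(t-T_0,x')\ge\kappa_n\ge\min\{s_0,\ c_Tm(y)e^{\nu(n-1)\tau}\}=s_0
\]
for large $t$, by \eqref{eq:nu}. Lemma \ref{lem:ode} gives $u(t,x)\ge1-\ep$. No threshold in this argument depends on $u_0$ or $x$.
\end{proof}

From now on we assume (A2). Note that $\lambda^*(0)=-\lambda_{\min}<0$ and $-\omega^+(p_+)\in\partial\lambda(-p_+)$. Moreover,
\begin{equation}\label{eq:super}
\lambda^*(q)=kq-\lambda(k)<0\qquad\text{for }k\in\Gamma,\ q\in\partial\lambda(k).
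\end{equation}
Indeed, if $0<k<p_-$, then $q\le\frac{\lambda(p_-)-\lambda(k)}{p_--k}<\frac{\lambda(k)}k$ by the definition of $p_-$. The case $k<0$ is symmetric, and the case $k=0$ is clear.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Suppose that $p>0$, and put $p'=\min\{p,p_+\}$ and $\omega^+=\omega^+(p)$. For $0<k<p'$ we have $m(y)\le Ce^{-ky}$ on $\RR$, so $\Phi\le C-kx+t\lambda(-k)$. Taking $k$ close to $p'$ gives the convergence to $0$.

Next take $q\in\partial\lambda(-p')$, with $q=-\omega^+$ if $p'=p_+$. Then $\zeta=\omega^++q$ is nonnegative by \eqref{eq:super}, and $\lambda^*(q)=-p'\zeta$. For $x=s\omega^+t$ with $s\in[0,1]$, choose $y=y_0+s\zeta t$. Here $y_0$ is a fixed point with $m(y_0)>0$, taken large if $p<p_+$. By convexity,
\[
\Phi(t,x)\ge-p's\zeta t-t\lambda^*(sq)-o(t)\ge(1-s)\lambda_{\min}t-o(t).
\]
This gives the convergence to $1$. If $p=0$, the same lower bound holds with any $p'\in(0,p_+)$.

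(ii) Choose $M$ with $\lambda^*(q)\ge1$ for $|q|\ge M$. The region $0\le x\le2Mt$ is covered by (i), and $h^{-1}(\omega t)/t\to\infty$. If $x\ge2Mt$ and $|y-x|\le Mt$, then $-\ln m(y)=(1+o(1))h(x)+o(t)$. As $\min\lambda^*=-\lambda(0)$, Theorem \ref{th:1} gives the result.
\end{proof}

\section{Positive solutions of the linearized equation on the line}

Let $\Omega$ be the hull of $(a,a',b,c)$. Translations act uniquely ergodically on $\Omega$; let $\mu$ be the invariant probability measure. The estimate \eqref{eq:mom} passes to limits of translates, so every medium in $\Omega$ has the same $\lambda$, and the results of Sections 2 and 4 apply to it.

Put $B(x)=\int_0^xb/a$. Then $\Lc=e^{-B}\partial_x(ae^B\partial_x)+c$ is symmetric for the measure $e^Bdx$. If $\psi>0$ solves $\Lc\psi=\Lambda\psi$ on $\RR$, then $\sigma=\psi'/\psi$ is bounded by Harnack's inequality, locally uniformly in $\Lambda$, and
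\begin{equation}\label{eq:ric}
(a\sigma)'+a\sigma^2+b\sigma+c=\Lambda .
\end{equation}
We say that $g>0$ has \emph{slopes in $[k_1,k_2]$}, with constant $A$, if
\[
A^{-1}e^{k_1(y-x)}\le g(y)/g(x)\le Ae^{k_2(y-x)}\qquad\text{for all }x\le y.
\]
It has \emph{mean slope} $k$ if it has slopes in $[k-\ep,k+\ep]$ for every $\ep>0$. The closed $\ep$-neighborhood of an interval $J$ is written $J_\ep$.

\begin{lemma}\label{lem:growth}
If $g$ has slopes in $J=[k_1,k_2]$ with constant $A$, then for $\ep>0$ and $t\ge0$,
\[
C^{-1}e^{(\min_J\lambda-\ep)t}g\le S_tg\le Ce^{(\max_J\lambda+\ep)t}g,\qquad C=C(A,J,\ep).
\]
\end{lemma}

\begin{proof}
The upper bound follows from $g(y)\le Ag(x)\sum_ie^{k_i(y-x)}$ and \eqref{eq:mom}. Let $k_0$ minimize $\lambda$ on $J$, and take $q\in\partial\lambda(k_0)$ with $(k-k_0)q\ge0$ for all $k\in J$. Then $g(y)\ge C^{-1}e^{k_0qt}g(x)$ for $|y-x-qt|\le1$. Integrate over these $y$, using Proposition \ref{pr:ld}(i) for large $t$ and \eqref{eq:gauss} for bounded $t$.
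\end{proof}

The next lemma constructs the Weyl solutions; compare \cite{NR} for $b=0$.

\begin{lemma}\label{lem:weyl}
For $k\notin F$ there is a positive solution $\psi_k$ of $\Lc\psi_k=\lambda(k)\psi_k$ with mean slope $k$. The function $\sigma_k=\psi_k'/\psi_k$ is nondecreasing in $k$ on each component of $\RR\setminus F$. It depends measurably on the medium and commutes with translations.
\end{lemma}

\begin{proof}
By reflection we may assume $k>\ku$. Let $\Lambda=\lambda(k)$ and $\ku<k_1<k<k_2$. By \eqref{eq:corr} there are $\chi_i\asymp e^{k_ix}$ with $\Lc\chi_1<\Lambda\chi_1$ and $\Lc\chi_2>\Lambda\chi_2$. In particular, $\Lc-\Lambda$ satisfies the maximum principle on bounded intervals. Hence the solution $\psi^\xi$ with $\psi^\xi(\xi)=0$ and $(\psi^\xi)'(\xi)=1$ is positive on $(\xi,\infty)$.

By Sturm comparison, $(\psi^\xi)'/\psi^\xi$ is nondecreasing in $\xi$ and in $\Lambda$. By Harnack's inequality it is bounded on $[\xi+1,\infty)$. Let $\sigma_k$ be its limit as $\xi\to-\infty$, and let $\psi_k=\exp\int_0^x\sigma_k$. It remains to show that
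\[
\frac{\chi_2(x)}{\chi_2(y)}\le\frac{\psi_k(x)}{\psi_k(y)}\le\frac{\chi_1(x)}{\chi_1(y)}\qquad(x\le y).
\]
The right inequality holds for $\psi^\xi$ by comparison on $[\xi,y]$. For the left one, let $\eta>0$. The subsolution $\chi_2/\chi_2(y)-\psi_k/\psi_k(y)-\eta\chi_1$ is negative at $y$ and near $-\infty$, hence nonpositive on $(-\infty,y]$.
\end{proof}

The function $e^{-\lambda(k)t}K(t,x,y)\psi_k(y)/\psi_k(x)$ is the transition density of a diffusion on the line. By the theorem of Karlin and McGregor \cite{KM}, it follows that $K(t,x,y)K(t,x',y')\ge K(t,x,y')K(t,x',y)$ for $x<x'$ and $y<y'$. Multiply the difference of the two sides by $g_1(y)g_2(y')-g_1(y')g_2(y)$ and integrate over $y<y'$. For nonzero $g_i\ge0$ of at most exponential growth, this gives
\begin{equation}\label{eq:tp}
g_1(y)g_2(y')\ge g_1(y')g_2(y)\ \text{ for all }y<y'\quad\Longrightarrow\quad S_tg_2/S_tg_1\text{ is nondecreasing}.
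\end{equation}

\begin{lemma}\label{lem:convex}
(i) Let $\varphi_i>0$ solve $\Lc\varphi_i=\Lambda_i\varphi_i$ and have mean slope $k_i$, for $i=1,2$. If $\inf(\varphi_2'/\varphi_2-\varphi_1'/\varphi_1)>0$, then $\lambda(\frac{k_1+k_2}2)<\frac{\Lambda_1+\Lambda_2}2$.\\
(ii) $\lambda$ is strictly convex on $(-\infty,\kl]$ and on $[\ku,\infty)$.\\
(iii) If $k\notin\Gamma$ and $\beta>0$, then $\lambda((1+\beta)k)>(1+\beta)\lambda(k)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ric}, $\varphi=\sqrt{\varphi_1\varphi_2}$ satisfies
\[
\frac{\Lc\varphi}{\varphi}=\frac{\Lambda_1+\Lambda_2}2-\frac a4\Big(\frac{\varphi_2'}{\varphi_2}-\frac{\varphi_1'}{\varphi_1}\Big)^2 .
\]
Compare the resulting upper bound for $S_t\varphi$ with Lemma \ref{lem:growth}.

(ii) Let $\ku<k_1<k_2$ and $d=a(\sigma_{k_2}-\sigma_{k_1})\ge0$. By \eqref{eq:ric}, $d'\ge\lambda(k_2)-\lambda(k_1)-Cd$ on $\RR$. Thus $d\ge(\lambda(k_2)-\lambda(k_1))/C>0$, and (i) applies. The other half-line is symmetric.

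(iii) We have $p_-\ge\ku$, because $\lambda(k)/k>\lambda(\ku)/\ku$ for $0<k<\ku$. Hence $\lambda(k)-k\lambda(p_-)/p_-$ is nonnegative and strictly convex on $[p_-,\infty)$, and it vanishes at $p_-$. So $\lambda(k)/k$ is strictly increasing there. The case $k\le-p_+$ is symmetric.
\end{proof}

When $F$ is a nontrivial interval, every positive solution at the level $\lambda_{\min}$ exhibits both extreme slopes. The solutions $\psi^\pm$ in the next proof are also used in \cite{LXZZ}.

\begin{lemma}\label{lem:both}
Let $\kl<\ku$, and let $\phi>0$ solve $\Lc\phi=\lambda_{\min}\phi$ on $\RR$. For each $\eta>0$, there are arbitrarily long intervals on which the mean of $\phi'/\phi$ exceeds $\ku-\eta$, and others on which it is less than $\kl+\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weyl} and Birkhoff's theorem, $\int_\Omega\sigma_k(0)\,d\mu=k$ for $k\notin F$. Let $\sigma^+$ and $\sigma^-$ be the monotone limits of $\sigma_k$ as $k\downarrow\ku$ and $k\uparrow\kl$. They are the logarithmic derivatives of positive solutions $\psi^\pm$ at the level $\lambda_{\min}$. By bounded convergence and Birkhoff's theorem, for $\mu$-almost every medium,
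\begin{equation}\label{eq:birk}
x^{-1}\ln\psi^+(x)\to\ku,\qquad x^{-1}\ln\psi^-(x)\to\kl\qquad(x\to\pm\infty).
\end{equation}
The Wronskian $ae^B\psi^+\psi^-(\sigma^+-\sigma^-)$ is then a nonzero constant, so $e^B\psi^+\psi^-$ is bounded away from $0$. Letting $x\to\pm\infty$, we find that the mean value of $b/a$ is $-(\kl+\ku)$.

Suppose that the first assertion fails. Let $\mathcal K\subset\Omega\times\RR$ be the closure of the set of pairs (medium translated by $x$, $\phi'(x)/\phi(x)$). It is compact and invariant under the flow of \eqref{eq:ric}. Each point of $\mathcal K$ defines a positive solution whose logarithmic derivative has mean at most $\ku-\eta$ on all long intervals. In a medium where \eqref{eq:birk} holds, this solution is a combination of $\psi^+$ and $\psi^-$, so it must be a multiple of $\psi^-$.

Every invariant probability measure on $\mathcal K$ projects to $\mu$. The second coordinate therefore has integral $\kl$ for all such measures. Weak limits of averages along long orbit segments are invariant, so $\phi$ has mean slope $\kl$.

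Consequently $\varrho=e^{-B}/(a\phi^2)$ has mean slope $\ku-\kl>0$, and $\int_{-\infty}^x\varrho\asymp\varrho(x)$. The function $\hat\phi=\phi\int_{-\infty}^x\varrho$ is a second solution. It has mean slope $\ku$, and $\inf(\hat\phi'/\hat\phi-\phi'/\phi)>0$. Lemma \ref{lem:convex}(i) gives $\lambda((\kl+\ku)/2)<\lambda_{\min}$, a contradiction. The second assertion follows by reflection.
\end{proof}

\section{The level sets for slowly decaying initial data}

Let $u_0$ have decay rate $p$. Extend $h$ smoothly to $\RR$, with $h'=p$ near $-\infty$. Then $g=e^{-h}$ has mean slope $-p$, and $m\le Cg$ on $\RR$. We have $u(1,\cdot)\asymp v(1,\cdot)$, so starting at time $1$ changes $v$ only by a bounded factor. In view of \eqref{eq:gauss}, we may therefore assume
\begin{equation}\label{eq:red}
C^{-1}g\one_{[0,\infty)}\le u_0\le Cg .
\end{equation}
Put $w(t,\cdot)=S_tg$ and $\omega^+=\omega^+(p)$.

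\subsection{Bounded lag}

\begin{lemma}\label{lem:w}
Let $p<p_+$.\\
(i) For each $\ep>0$, $w(t,\cdot)$ has slopes in $J(-p)_\ep$, with a constant independent of $t\ge0$.\\
(ii) Let $\max\{0,-\min\partial\lambda(-p)\}<\omega_0<\omega^+$. Then $v\asymp w$ for $x\ge\omega_0t$ and large $t$.
\end{lemma}

\begin{proof}
(i) Take $k\notin F$ slightly to the left of $J(-p)$. Then $z=g/\psi_k$ satisfies $z(x)\le Cz(y)$ for $x\le y$. So $z$ is comparable to the nondecreasing function $\tilde z(y)=\sup_{x\le y}z(x)$. Applying \eqref{eq:tp} to $\psi_k$ and $\tilde z\psi_k$, we obtain $w(t,y)/w(t,x)\ge C^{-1}\psi_k(y)/\psi_k(x)$ for $x\le y$. The upper bound is obtained in the same way, with $k$ slightly to the right of $J(-p)$.

(ii) Such an $\omega_0$ exists by \eqref{eq:super}. For $x\ge\omega_0t$ and $y<0$, the ratio $(y-x)/t$ stays away from $\partial\lambda(-p)$. Proposition \ref{pr:ld}(ii) gives $S_t(g\one_{(-\infty,0)})(x)\le Ce^{(\lambda(-p)-\delta)t}g(x)$. By Lemma \ref{lem:growth}, this is at most $w(t,x)/2$ for large $t$. Now use \eqref{eq:red}.
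\end{proof}

We next prove a reverse H\"older inequality with exponential gain. It takes the place of the usual subsolutions, which are differences of two exponential solutions as in \cite{NR}.

\begin{lemma}\label{lem:gain}
Let $G$ have slopes in $[k_1,k_2]$ with constant $A$, and let $\beta>0$ satisfy $(1+\beta)k_i\in\Gamma$ for $i=1,2$. Then there are $C,\delta>0$, depending on $G$ only through $A,k_1,k_2$, such that
\[
S_\tau(G^{1+\beta})\le Ce^{-\delta\tau}(S_\tau G)^{1+\beta}\qquad(\tau\ge0).
\]
\end{lemma}

\begin{proof}
For bounded $\tau$ this follows from Lemma \ref{lem:growth}, so let $\tau$ be large. Choose $q_1\le q_2$ with $q_i\in\partial\lambda((1+\beta)k_i)$. By \eqref{eq:super} and convexity, $\lambda^*\le-\delta_0<0$ on $[q_1,q_2]$. Fix $x$, and put $P=S_\tau G(x)$ and $y_i=x+q_i\tau$.

Let $y=x+q\tau\in[y_1,y_2]$. Integrating over $[y-1,y+1]$ and using Proposition \ref{pr:ld}(i), we get $G(y)\le CPe^{(\lambda^*(q)+\ep)\tau}$. Thus
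\[
\int_{y_1}^{y_2}K(\tau,x,y)G(y)^{1+\beta}dy\le C\tau P^{1+\beta}e^{(-\beta\delta_0+(2+\beta)\ep)\tau}.
\]
For $y>y_2$ we use $G(y)\le AG(y_2)e^{k_2(y-y_2)}$, and then \eqref{eq:mom} with $k=(1+\beta)k_2$:
\[
\int_{y_2}^\infty K(\tau,x,y)G(y)^{1+\beta}dy\le CG(y_2)^{1+\beta}e^{(-\lambda^*(q_2)+\ep)\tau}\le CP^{1+\beta}e^{(-\beta\delta_0+(2+\beta)\ep)\tau}.
\]
The integral over $y<y_1$ is bounded in the same way. Take $\ep$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}(i)]
Here $p<p_+$. Choose $\ep$ and $\beta$ so small that (F2) holds and $(1+\beta)J(-p)_\ep\subset\Gamma$. For $s\in(0,1]$, let $u^s$ be the solution with datum $su_0$. Then $u^s\le u$ and $u^s\le sv\le Csw$. Duhamel's formula and Lemmas \ref{lem:w}(i) and \ref{lem:gain} give
\[
u(t)\ge u^s(t)\ge sv(t)-Cs^{1+\beta}\int_0^tS_\tau\big(w(t-\tau)^{1+\beta}\big)d\tau\ge sv(t)-C(sw(t))^{1+\beta}.
\]
For $x\ge\omega_0t$ and large $t$, Lemma \ref{lem:w}(ii) yields $u\ge sv-C_1(sv)^{1+\beta}$, with $C_1\ge1$. Define $\kappa$ by $C_1\kappa^\beta=1/2$. At a given point, choose $s$ so that $sv=\min\{v,\kappa\}$. Then
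\begin{equation}\label{eq:low}
u\ge\tfrac12\min\{v,\kappa\}.
\end{equation}
On $0\le x\le\omega_0t$, $u\to1$ by Corollary \ref{cor}. This proves the first claim.

Fix $\omega_1\in(\omega_0,\omega^+)$, and let $x\in E_\theta^+(t)$ with $t$ large. Then $x\ge\omega_1t$ and $v(t,x)\ge\theta$. By Lemma \ref{lem:ode}, $u(t-T_0,x')<\kappa/2$ for some $x'\in B(x,R)$. By \eqref{eq:low}, $v(t-T_0,x')<\kappa$, so $w(t-T_0,x')\le C$. Lemmas \ref{lem:w}(i) and \ref{lem:growth} give $v(t,x)\le Cw(t,x)\le C_\theta$.
\end{proof}

\subsection{Unbounded lag}

\begin{proof}[Proof of Theorem \ref{th:2}(ii)]
We argue by contraposition, allowing $p=\infty$ for data that vanish near $+\infty$. Suppose that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:bdd}
v(t,x)\le C\qquad\text{for }x\in E_\theta^+(t)\text{ and all large }t.
\end{equation}
Put $p'=\min\{p,p_+\}$, $J=J(-p')$ and $\Lambda=\lambda(-p')$. We will show that $J\subset\Gamma$. This forces $p<p_+$, and hence $J(-p)\subset\Gamma$.

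Choose $t_n\to\infty$ and $x_n\in E^+_\theta(t_n)$. By Corollary \ref{cor}, $x_n/t_n\to\omega^+$. Let $Q_n=\{|t-t_n|\le R,\ |x-x_n|\le R\}$, with $R$ fixed but arbitrary.

\textbf{Step 1:} For each $\ep>0$ and all large $n$, $v(t,\cdot)$ has slopes in $J_\ep$ within $Q_n$, with a constant independent of $R$ and $n$.

If $p<p_+$, this follows from Lemma \ref{lem:w}. Let $p\ge p_+$. After the restart at time $1$, we have $u_0>0$ and $u_0(y)\le C_\eta e^{-p_+y+\eta|y|}$ for every $\eta>0$. Take $k\notin F$ slightly to the right of $J$. By Lemma \ref{lem:convex}(ii), $\lambda$ is not affine on $[-p_+,k]$. So there is $\bar q$ with $\max\partial\lambda(-p_+)<\bar q<\min\partial\lambda(k)$. Put
\[
y_n=x_n+\bar qt_n,\qquad g_1=u_0\one_{(-\infty,y_n)},\qquad g_2=\psi_k\one_{(y_n,\infty)}.
\]
On $Q_n$ we have $p_+x=\lambda(-p_+)t+o(t)$. Proposition \ref{pr:ld}(ii) then shows that $v-S_tg_1$ is exponentially small there. On the other hand, $v\ge e^{-o(t)}$ by Proposition \ref{pr:ld}(i), because $\lambda^*(-\omega^+)=0$. Thus $S_tg_1=(1+o(1))v$ on $Q_n$. Proposition \ref{pr:ld}(ii) also gives $S_tg_2=(1+o(1))e^{\lambda(k)t}\psi_k$ on $Q_n$. By \eqref{eq:tp},
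\[
\frac{v(t,x')}{v(t,x)}\le(1+o(1))\frac{\psi_k(x')}{\psi_k(x)}\qquad\text{for }x<x'\text{ in }Q_n.
\]
The lower bound is obtained in the same way, with $k$ slightly to the left of $J$ and the two half-lines exchanged.

\textbf{Step 2:} Passage to the limit. Let $\chi\ge0$ be a fixed bump function, translated to $x_n$. By Step 1,
\[
\Big|\frac d{dt}\int\chi ve^Bdx\Big|=\Big|\int(\Lc\chi)ve^Bdx\Big|\le C\int\chi ve^Bdx\qquad(|t-t_n|\le R).
\]
Since $\theta\le v(t_n,x_n)\le C$, we get $v\asymp1$ on $Q_n$. By parabolic estimates, along a subsequence the translates of $u$ and $v$ by $(t_n,x_n)$ converge locally uniformly on $\RR^2$ to functions $U$ and $V$. The translated media converge too, and $\Lc,S_t,K$ now refer to the limit medium.

Then $V>0$ solves $V_t=\Lc V$. For each $\ep$, $V(t,\cdot)$ has slopes in $J_\ep$ uniformly in $t$. Moreover,
\begin{equation}\label{eq:U}
0\le U\le\min\{1,V\},\qquad U(t+s,\cdot)\le S_sU(t,\cdot)\quad(s>0).
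\end{equation}

\textbf{Step 3:} $V=e^{\Lambda t}\phi(x)$. This is a separation of variables in the spirit of \cite{Pi}. Since $\lambda=\Lambda$ on $J$, Lemma \ref{lem:growth} gives, for every $\ep>0$,
\begin{equation}\label{eq:V}
C_\ep^{-1}e^{(\Lambda-\ep)s}\le V(t+s,x)/V(t,x)\le C_\ep e^{(\Lambda+\ep)s}\qquad(s\ge0).
\end{equation}
By Schauder estimates, $\Lambda'=\sup V_t/V$ is finite. Normalized translates of $V$ along a maximizing sequence have a limit $\tilde V$, which solves the linear equation in some medium of $\Omega$. The nonnegative solution $\Lambda'\tilde V-\tilde V_t$ vanishes at the origin. By the strong maximum principle it vanishes for all $t\le0$. As $\tilde V$ satisfies \eqref{eq:V}, we get $\Lambda'=\Lambda$. Likewise $\inf V_t/V=\Lambda$.

\textbf{Step 4:} There is $M>1$ such that $U\ge\theta$ on $\{V\ge M\}$. Consider the original solution, and suppose that $u(t,x)<\theta$ with $x>0$ and $t$ large. By Corollary \ref{cor}, $u(t',x)=\theta$ for some $t'>t$, and so $v(t',x)\le C$ by \eqref{eq:bdd}.

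Since $\lambda^*(0)<0$, the original kernel is bounded away from $0$ for times $\ge1/2$ and $|x-y|\le1$. Together with Harnack's inequality this gives
\[
v(t-1,x)\le C\inf_{|y-x|\le1}v(t-\tfrac12,y)\le Cv(t',x)\le C .
\]
The claim follows in the limit, by Step 3.

\textbf{Step 5:} A reverse H\"older inequality for $\phi$. Let $X_s$ be the diffusion with transition density $e^{-\Lambda s}K(s,x,y)\phi(y)/\phi(x)$, started at $x$. Its generator is $a\partial_{xx}+(a'+b+2a\phi'/\phi)\partial_x$. Put
\[
Y_s=e^{-\Lambda s}\frac{\phi(X_s)}{\phi(x)}=\frac{V(t-s,X_s)}{V(t,x)},
\]
which does not depend on $t$. Choose $t$ with $V(t,x)=M$. By \eqref{eq:U}, $Z_s=(U/V)(t-s,X_s)$ is a continuous submartingale with values in $[0,1]$. By Step 4, $Z_0\ge\theta/M$.

When $Y_s=2/\theta$, we have $Z_s\le\theta/(2M)$, because $U\le1$. Let $\pi$ be the probability that $Y$ ever reaches $2/\theta$. Optional stopping gives $\theta/M\le\pi\theta/(2M)+1-\pi$, that is,
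\[
\pi\le\vartheta:=\frac{1-\theta/M}{1-\theta/(2M)}<1 .
\]
This holds for every starting point. We now iterate, as in the John--Nirenberg lemma. By the strong Markov property and the continuity of paths, $Y$ reaches $(2/\theta)^j$ with probability at most $\vartheta^j$. Take $\beta>0$ with $(2/\theta)^\beta\vartheta<1$. Then the expectation of $Y_s^\beta$ is bounded uniformly in $s$ and $x$, which means that
\begin{equation}\label{eq:rh}
S_s(\phi^{1+\beta})\le Ce^{(1+\beta)\Lambda s}\phi^{1+\beta}\qquad(s\ge0).
\end{equation}

\textbf{Step 6:} Conclusion. Let $k$ be an endpoint of $J$. There are intervals $[\xi_j,\xi_j']$, with lengths tending to infinity, on which the mean of $\phi'/\phi$ tends to $k$. If $J$ is a point, this follows from Step 2. Otherwise it follows from Step 2 and Lemma \ref{lem:both}.

Let $q\ne0$ and $s=(\xi_j'-\xi_j)/|q|$. Evaluate \eqref{eq:rh} at $\xi_j$ if $q>0$, and at $\xi_j'$ if $q<0$. In the integral, keep only a unit neighborhood of the other endpoint. Letting $j\to\infty$, Proposition \ref{pr:ld}(i) gives $(1+\beta)kq-\lambda^*(q)\le(1+\beta)\Lambda$. Taking the supremum over $q$, we obtain $\lambda((1+\beta)k)\le(1+\beta)\lambda(k)$. By Lemma \ref{lem:convex}(iii), $k\in\Gamma$. Hence $J\subset\Gamma$.
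\end{proof}

\subsection{Proof of Theorems \ref{th:3} and \ref{th:4}, and examples}

We use the following facts from Floquet theory. In a periodic medium, $\lambda$ is real analytic and strictly convex, and $\Lc\varphi=\lambda(k)\varphi$ has a solution equal to $e^{kx}$ times a positive periodic function. Hence \eqref{eq:mom} holds with $\ep=0$, locally uniformly in $k$. If $b=0$, then $\lambda$ is even, $\lambda''(0)>0$, and $\lambda(0)$ is the top of the $L^2$ spectrum.

\begin{proof}[Proof of Theorem \ref{th:3}]
Theorem \ref{th:2}(i) applies. With $\omega_1$ as in its proof, we have $x\ge\omega_1t$ and $w(t,x)\asymp1$. Let $2\eta=\omega_1+\lambda'(-p)>0$. On $[\eta t/2,\infty)$ we have $h''=o(1/t)$. So $y\mapsto x+t\lambda'(-h'(y))$ is a contraction of $[\eta t,\infty)$ into itself for large $t$. Let $y$ be its fixed point, let $k=-h'(y)$, and define
\[
d\nu(z)=K(t,x,z)e^{k(z-x)-t\lambda(k)}dz,\qquad \mathcal R(z)=h(z)-h(y)-h'(y)(z-y).
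\]
Then
\begin{equation}\label{eq:lap}
w(t,x)=e^{-h(y)+t(\lambda(k)-k\lambda'(k))}\int e^{-\mathcal R}d\nu .
\end{equation}
We have $\nu(\RR)\asymp1$ and, for $|j|\le1$,
\[
\int e^{j(z-y)}d\nu\asymp e^{t(\lambda(k+j)-\lambda(k)-j\lambda'(k))}\le e^{Ctj^2}.
\]
By Chebyshev's inequality, $\nu(|z-y|\ge s)\le Ce^{-\min\{s^2/t,\,s\}/C}$. On the other hand,
\[
|\mathcal R(z)|\le o(1)\min\{(z-y)^2/t,\ |z-y|\}.
\]
For $|z-y|\le\eta t/2$ this is Taylor's formula. For the other $z$, it holds because $g$ has mean slope $-p$ and $k\to-p$. Hence $\int e^{|\mathcal R|}d\nu\le C$. By the Cauchy--Schwarz inequality, the integral in \eqref{eq:lap} is also bounded away from $0$. This proves \eqref{eq:per}.

If $b=0$ and $p=0$, then $x-y=-t\lambda'(k)=O(t|k|)$. Taylor's formula gives $h(x)=h(y)+tk\lambda'(k)+o(tk^2)$ and $h'(x)=-k(1+o(1))$. So $h(x)=t\lambda(k)+o(tk^2)+O(1)$, which yields \eqref{eq:per0}.
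\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
We construct smooth $\ell_n$-periodic coefficients $c_n$, starting from $c_0=1$ and $\ell_0=1$. Let $\lambda_n$ be the eigenvalue function of $\partial_{xx}+c_n$. Let $p_n$ minimize $\lambda_n(k)/k$ over $k>0$, and put $\delta_n=\lambda_n(p_n)-\lambda_n(0)>0$, so that $\delta_0=1$. We will ensure that $0\le c_{n+1}-c_n\le2\delta_n$ and $\delta_{n+1}\le\delta_n/2$. Then $1\le c_n\le5$ and $k^2+1\le\lambda_n(k)\le k^2+5$, so all $p_n$ lie in a compact subset of $(0,\infty)$.

\textbf{Step 1:} Adding sparse plateaus. Take $W\in C_c^\infty(\RR)$ with $0\le W\le2\delta_n$ and $|W'|\le\delta_n$. We let $W=2\delta_n$ on an interval so long that the top $\hat\Lambda$ of the spectrum of $H=\partial_{xx}+c_n+W$ exceeds $\lambda_n(0)+\delta_n=\lambda_n(p_n)$. For large $\ell\in2\ell_n\mathbb N$, put
\[
c_{n+1}=c_n+\sum_{j\in\mathbb Z}W(\cdot-z_j),\qquad z_j=(j+\tfrac12)\ell .
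\]
We claim that $\lambda_{n+1}\to\max\{\lambda_n,\hat\Lambda\}$ as $\ell\to\infty$. By monotonicity in the coefficient, $\lambda_{n+1}\ge\lambda_n$ and $\lambda_{n+1}\ge\lambda_{n+1}(0)\ge\hat\Lambda$.

Conversely, fix $k$ and $\Lambda>\max\{\lambda_n(k),\hat\Lambda\}$. Let $\varphi\asymp e^{kx}$ be the Floquet solution for $c_n$, and let $\xi=\varphi^{-1}(\Lambda-H)^{-1}(W\varphi)\ge0$. Outside the support of $W$, $\xi\varphi$ is a decaying Floquet solution at the level $\Lambda>\lambda_n(k)$. So $\xi$ decays exponentially at both ends. The function $\Psi=\varphi\,(1+\sum_j\xi(\cdot-z_j))\asymp e^{kx}$ satisfies
\[
(\partial_{xx}+c_{n+1}-\Lambda)\Psi=\varphi\Big(\lambda_n(k)-\Lambda+\sum_{i\ne j}W(\cdot-z_i)\xi(\cdot-z_j)\Big)\le0
\]
for large $\ell$. By \eqref{eq:mom}, $\lambda_{n+1}(k)\le\Lambda$. This proves the claim, and the convergence is locally uniform by convexity.

The function $\max\{\lambda_n(k),\hat\Lambda\}/k$ has a unique minimizer $\hat k>p_n$, given by $\lambda_n(\hat k)=\hat\Lambda$. Hence $p_{n+1}\to\hat k$ and $\delta_{n+1}\to0$ as $\ell\to\infty$.

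\textbf{Step 2:} Choice of $t_n$ and $\ell_{n+1}$. Let $u^n$ and $\bar u$ be the solutions with datum $u_0$ and coefficients $c_n$ and $5$. By Corollary \ref{cor}(ii), there is $t_n\ge n$ with $\rho(t_n)\le\delta_nt_n/2$ and
\[
u^n(t_n,x)\le2^{-n}\ \text{ for }x\ge h^{-1}\big((\lambda_n(0)+\tfrac{\delta_n}2)t_n\big),\qquad
\bar u(t_n,x)\le2^{-n}\ \text{ for }x\ge h^{-1}(6t_n).
\]
Now choose $\ell=\ell_{n+1}$ so large that $\delta_{n+1}\le\delta_n/2$ and $\operatorname{supp}W\subset(-\ell/4,\ell/4)$. We also require the following, which holds for large $\ell$ by Duhamel's formula: for any coefficient with values in $[1,5]$ that equals $c_n$ on $[-\ell/4,\ell/4]$, the solution at time $t_n$ is within $2^{-n}$ of $u^n$ on $[0,h^{-1}(6t_n)]$.

\textbf{Step 3:} The limit. The $c_n$ converge uniformly to a Lipschitz function $c$, which equals $c_n$ on $[-\ell_{n+1}/4,\ell_{n+1}/4]$. We have $u\le\bar u$ and $\lambda(0)\ge\lambda_{n+1}(0)\ge\lambda_n(0)+\delta_n$. So Step 2 gives (i).

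Since $|\lambda-\lambda_n|\le\|c-c_n\|_\infty$, any limit point $p_*$ of $(p_n)$ minimizes $\lambda(k)/k$ and satisfies $\lambda(p_*)=\lambda(0)$. As $\lambda$ is even and $p_+\le p_*$, we get $[-p_+,p_+]\subset F$. This gives (ii).
\end{proof}

We close with the four tails discussed in \cite{HR,LXZ}, in a periodic medium with $b=0$. Let $x\in E_\theta^+(t)$ and $\lambda_0=\lambda(0)$. We apply \eqref{eq:per0}.

If $u_0\asymp(\ln x)^{-\alpha}$, then $\ln x\asymp e^{\lambda_0t/\alpha}$. If $u_0\asymp x^{-\alpha}$, then $x\asymp e^{\lambda_0t/\alpha}$.

If $u_0\asymp e^{-x^\alpha}$ with $0<\alpha<1$, then
\[
x^\alpha=\lambda_0t+\big(D\alpha^2\lambda_0^{2-2/\alpha}+o(1)\big)t^{3-2/\alpha}+O(1).
\]
Thus the correction is bounded exactly when $\alpha\le2/3$.

If $u_0\asymp e^{-\alpha x/\ln x}$, then $\alpha x/\ln x=\lambda_0t+(D\alpha^2+o(1))\,t/(\ln t)^2$.

Finally, let $u_0\asymp x^\nu e^{-px}$ with $0<p<p_+$, and allow any periodic $b$ satisfying (A2). Then \eqref{eq:per} gives $x=\omega^+(p)t+\frac\nu p\ln t+O(1)$. This extends the homogeneous formula of \cite{Zh} to periodic media.

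Two questions are not settled here: the size of the delay in Theorem \ref{th:2}(ii), and the form of the dichotomy for $N\ge2$.

\end{document}
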